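# Exponentially Long Debt Swap Dynamics in Financial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a debt swap, two creditors exchange claims of equal face value. The swap is *semi-positive* if one creditor gains and the other does not lose. Froese, Hoefer and Wilhelmi asked whether, under edge-ranking rules, a sequence of such swaps to a local optimum can be found in polynomial time. We show unconditionally that it cannot. There are networks with $n$ banks from which *every* such sequence has length $2^{\Omega(n^{1/5}\log n)}$. These networks are trees in which each bank has at most one creditor and at most two debtors, so the bound holds for every allocation rule, including proportional payments.

The known positive result assumes sufficient residuals and constant in-degree. Our lower bound shows that the first assumption cannot be dropped. Under that assumption alone, we show that a phase of active extension swaps can be completed in $O(n^3)$ steps.

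## 1 Introduction

When banks owe money to one another, the worth of a claim depends on the whole network. Two creditors who hold claims of the same face value may therefore wish to exchange them. A semi-positive exchange harms no bank in the system [8, 5], and repeating such exchanges eventually leads to a local optimum. In this paper, we ask how long this takes when the swaps are chosen as well as possible.

Froese, Hoefer and Wilhelmi [5] call the task of finding a short sequence to a local optimum SemiSwap. For edge-ranking rules, they give a polynomial bound when one fixed bank must profit from every swap. Without this requirement, they give a polynomial algorithm under two assumptions: residual liabilities never obstruct a swap of active edges, and each bank has a constant number of active incoming edges. They pose the general case as their main open problem.

**Contribution and Techniques.** We resolve this problem in the negative (Theorem 4.1). Short sequences need not exist, even in trees of in-degree two.

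Section 3 describes swaps in trees and introduces two gadgets. A *dispenser* turns one large increase of a payment into many smaller ones. A *tour* repeatedly moves a subtree behind an almost saturated edge and back, which blocks and releases large swaps. In Section 4.1, we combine them into $L+1$ nested levels. Each level repeatedly reloads the next one, starts it, and is blocked until it has finished. The innermost level runs $(L+1)!$ times, whichever swaps are chosen.

Section 4.2 treats networks with sufficient residuals. There we replace the bound $n^{O(d)}$ of [5] on the length of a phase, where $d$ is the active in-degree, by $O(n^3)$.

| Setting | Previous [5] | This paper |
|---|---|---|
| Shortest sequence, edge-ranking rules | open | exponential (Thm. 4.1) |
| Proportional payments | some sequence can be exponential | all can be (Thm. 4.1) |
| One phase, sufficient residuals | $n^{O(d)}$ | $O(n^3)$ (Thm. 4.5) |

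**Related Work.** The clearing model is due to Eisenberg and Noe [4], and ranking-based payments are studied in [2]. Papp and Wattenhofer [8] introduced debt swaps. Later work treats the related operation of claims trading [6, 3].

The closest work is [5]. It contains two exponential bounds, neither of which concerns the shortest semi-positive sequence. One exhibits a single long sequence for proportional payments. The other uses a tight PLS-reduction in the sense of [9] (see also [7]) and allows swaps that harm a creditor. We take three ideas from [5]: a swap pushes money along a path of active edges, unique liabilities keep edges in place, and trees can be processed top-down. Nested counters are a familiar source of lower bounds for improvement dynamics, see e.g. [1].

## 2 Model and Preliminaries

**Financial Networks.** A financial network is a directed multigraph on $n$ banks. An edge $e$ leads from a debtor to a creditor and has a positive integer liability $l_e$. Each bank has non-negative integer external assets. Its total assets are its external assets plus its incoming payments. It pays out the minimum of its total assets and its total liabilities, split according to a monotone allocation rule. Under an *edge-ranking* rule, it pays its edges one after another in a fixed order. The *clearing state* $(p_e)$ is the greatest consistent vector of payments.

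If every bank has at most one outgoing edge, all allocation rules coincide. In an in-tree, the payments are determined from the leaves upwards.

**Debt Swaps.** A debt swap takes two edges with equal liability and four distinct endpoints, and exchanges their creditors. It is *semi-positive* if the total assets of one creditor strictly increase and those of the other stay the same. A *local optimum* is a network without semi-positive swaps. SemiSwap asks for a sequence of semi-positive swaps from a given network to a local optimum.

## 3 Characterization

We first pass to a combinatorial description of swaps in trees, which lets us ignore signs and degrees. We then analyze the two gadgets.

### 3.1 Structural Properties

**Definition 3.1 (Tree System).** A *tree system* is an in-tree with rational node weights. The *value* $p_e$ of an edge is the total weight below it. Each edge is either *fixed* or belongs to a *class* of movable edges. Some fixed edges are *tight*.

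A movable edge occupies a *slot* of its class at its head, and no node has two slots of the same class. The *block* of a movable edge is the component of its tail in the graph of fixed edges. The classes are linearly ordered, and every slot in the block of an edge belongs to an earlier class than that edge.

A *move* exchanges two edges $e,f$ of one class, whose slots are at nodes $v,w$, provided that

1. $w$ is a proper descendant of $v$,
2. the *size* $\delta=p_e-p_f$ is positive, and
3. adding $\delta$ along the path from $w$ to $v$ leaves every tight edge at most $1/2$ above its initial value.

Classes strictly increase along every directed path, so $f$ is never below $e$. A move adds $\delta$ to the edges on the path from $w$ to $v$ and changes no other value. We say that it *crosses* these edges. The initial values of the movable edges can be prescribed freely by choosing the weights of their tails.

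**Lemma 3.2 (Realization).** From a tree system with $N$ nodes, one can compute in polynomial time a financial network with $O(N)$ banks whose sequences of semi-positive swaps are exactly the sequences of moves. The network is an in-tree of in-degree at most two.

The proof is in Appendix A.

Let $w$ be below or equal to $v$. Then $v$ *sees* $w$ if the path between them has no tight edge. Otherwise, $w$ is *hidden* from $v$. We will maintain the following condition.

> **(N1)** The moves that have crossed tight edges have total size less than $1/4$.

Under (N1), condition 3 always holds for $\delta<1/4$. For $\delta>1/2$, it holds exactly if $v$ sees $w$.

### 3.2 Dispensers and Tours

Each of our classes has one *top* slot and several *low* slots. No fixed edge and no edge of a later class will enter the node of a low slot. Hence every move exchanges the top edge of a class with a lighter edge in a low slot. To *attach* a node means to connect it by a fixed edge that is not tight.

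**Dispensers.** A *dispenser* of size $k\ge2$ and *step* $\eta>1/2$ is a class with edges $x_1,\dots,x_k$, where initially $x_t$ has value $t\eta$. The top holds $x_1$, and the low slots $s_1,\dots,s_{k-1}$ hold $x_k,\dots,x_2$. The dispenser is *empty* if its lightest edge is on top. We *charge* an empty dispenser by adding $k\eta$ to that edge.

**Lemma 3.3.** Suppose the values of a dispenser change only by charging. Then its edges are charged in the cyclic order $x_1,\dots,x_k$, and the following hold after each charge.

1. All moves have sizes that are multiples of $\eta$. The dispenser is empty exactly when their total is $(k-1)\eta$. Until then, a move is available whenever the top sees all low slots.
2. Suppose the values in $s_1,\dots,s_{k-1}$ are decreasing. If the top is shown these slots one at a time in this order, each until no move remains, then each admits exactly one move, of size $\eta$. Afterwards the values are decreasing again.

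*Proof.* A charge turns the lightest edge into the heaviest, and the values again form a progression with difference $\eta$. The top value descends through this progression. In the second case it descends one term at a time, and each low slot gains $\eta$. ∎

We use dispensers in two ways.

- A *terminal* has its low slots at separate nodes attached to the tail of one edge, its *target*. After a charge, it delivers a *token* of size $(k-1)\eta$ to the target, in $k-1$ *pieces*. A move may deliver several pieces. Delivery is possible exactly while the top sees the target.
- A *feeder* serves one dispenser of size $k$ and step $\eta$, its *child*. It has size $k+1$ and step $k\eta$, and its slot $s_t$ is at the tail of the child's edge $x_t$.

By Lemma 3.3, one charge of a feeder yields $k$ successive charges of its child. This requires that each time the child is empty, and that the feeder sees the child's top edge and none of its other edges.

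**Tours.** A *tour* is a class with a *payload* edge and *dummies* $d_1,\dots,d_K$. Its low slots are called *positions*. The tour is *open* if the payload is on top and each $d_m$ is in position $m$. It is *closed at $m$* if the payload and $d_m$ have changed places.

A tour has positive *gains* $g_1,\dots,g_{K+1}$ and $h_1,\dots,h_K$, with sum $\Gamma$. A *round* consists of the following events for $m=1,\dots,K$:

- the payload gains $g_m$, and the tour closes at $m$;
- the payload and $d_m$ each gain $h_m$, and the tour reopens.

Finally, the payload gains $g_{K+1}$. At the start of a round, the value of $d_m$ exceeds that of the payload by $g_1+h_1+\dots+h_{m-1}+g_m$. Between rounds, a *refresh* restores this by adding $\Gamma-h_m$ to each $d_m$.

With these exact numbers, the moves of the tour would have size zero. We therefore perturb them by a small $\varepsilon>0$ that depends on the tour. Suppose $d_m$ receives $h_m$ through tokens with $P_m$ pieces in total. We enlarge each piece by $2\varepsilon$, reduce the refresh of $d_m$ by $2P_m\varepsilon$, and lower its initial value by $(2P_m-1)\varepsilon$.

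The *main part* of a quantity is obtained by setting the $\varepsilon$ of every tour to zero. The remainder is its *error*. Our second numerical condition is the following.

> **(N2)** Every step exceeds $1/2$ and has a positive integer main part. In every tour, $(2P_m+1)\varepsilon<1/4$ for all $m$, and the error of the payload is less than $\varepsilon/2$ in absolute value.

**Lemma 3.4.** Assume (N1) and (N2). Suppose that during a round the positions are hidden from the top, and that the edges of the tour receive from dispensers only the gains prescribed for its current state. Then the tour has no moves other than those of the round. It can close at $m$ exactly when $g_m$ is complete. It can reopen exactly when both gains $h_m$ are complete.

*Proof.* The top value minus the value in a position is an integer plus an error of absolute value less than $1/4$. Since the position is hidden, a move exists exactly if the integer is zero and the error is positive. The error of $d_m$ is at most $-\varepsilon$ until its last piece arrives, and then it is $+\varepsilon$.

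Suppose the tour is open and is receiving $g_m$. The integer vanishes only in two cases. The first is for $d_{m-1}$, before any part of $g_m$ has arrived, and here the error is negative. The second is for $d_m$, once $g_m$ is complete, and here the error is positive.

Suppose the tour is closed at $m$. The integer can vanish only for the payload. The error is positive exactly if $d_m$ has received all its pieces. In that case, the integer vanishes exactly if the payload has also received $h_m$. ∎

Likewise, an open tour with hidden positions has no move while it awaits its refresh. We will refresh a tour only while its positions are not below its top.

## 4 Debt Swap Dynamics

### 4.1 Exponentially Long Sequences

**Theorem 4.1.** For every $L\ge1$, one can construct in time polynomial in $L$ a financial network with $n=O(L^5)$ banks such that every sequence of semi-positive swaps to a local optimum has length at least
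$$(L+1)!=2^{\Omega(n^{1/5}\log n)}.$$
The network is an in-tree of in-degree at most two, and the statement holds for every allocation rule.

By Lemma 3.2, it suffices to construct a tree system. We describe its tours, their programs, and the dispensers that execute these programs. Let $k_i=L+2-i$ for $0\le i\le L$.

**Sequencers and Gates.** Level $i\in\{0,\dots,L\}$ has a tour $S_i$, its *sequencer*. The top of $S_i$ is at a node $R_i$, and its payload has tail $T_{i+1}$. The positions of $S_i$ are called *docks*. Each dock is attached either to a node $D_i$ or to one of three *stations* $\alpha_i,\beta_i,\gamma_i$, which are attached to $D_i$.

The root is $R_0$, and a tight edge leads from $D_0$ to $R_0$. The remaining connections are made by the following *gates of level $i$*:

- $A_i$ from $R_i$ to $T_i$, for $1\le i\le L$;
- $B_i$ from $D_i$ to $R_i$, for $1\le i\le L$;
- $C_i$ from a new node to $T_i$, for $1\le i\le L+1$.

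A gate $X$ of level $i$ from $u$ to $v$ consists of one tight edge with head $v$, and tours $X^{(i)},\dots,X^{(1)}$ called *valves*.

- The top of $X^{(j)}$ is at $T_j$.
- The payload of $X^{(i)}$ has tail $u$.
- For $j>1$, the positions of $X^{(j)}$ are attached to the tail of the payload of $X^{(j-1)}$. We call $X^{(j-1)}$ the *guard* of $X^{(j)}$.
- The positions of $X^{(1)}$ are attached to the tail of the tight edge.

All positions and unnamed tails are separate new nodes. If all valves of $X$ are closed, then $u$ is hidden from $v$. Opening $X^{(j)}$ brings its payload, with everything below it, directly to $T_j$.

Write $a_i,b_i,c_i$ for $A_i^{(i)},B_i^{(i)},C_i^{(i)}$. Let $V_i$ be the set of valves with top at $T_i$, and let $G_i=V_i\setminus\{a_i,b_i,c_i\}$. Thus $G_i$ consists of the guards of $V_{i+1}$. We call $c_{i+1}$ the *ratchet* of $S_i$. Its purpose is to advance $S_i$ from one dock to the next.

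**Programs.** A *command* is a unit token to some edge, a visit to a station, or empty. For a valve, we abbreviate two pairs of commands:

- *close* is a unit token to the payload, followed by a unit token to the dummy of the next position;
- *open* is a unit token to that dummy, followed by a unit token to the payload.

In both cases, the second token has to wait until the valve has moved. A set of valves is handled one valve at a time.

The program of $S_L$ is one empty command. For $1\le i\le L$, the program of $S_{i-1}$ consists of $k_i$ repetitions of the following *cycle*, which begins and ends with $a_i,b_i,G_i$ open.

1. Close $b_i$ and $G_i$. Visit $\alpha_{i-1}$.
2. Close $a_i$ and open $b_i$. Visit $\beta_{i-1}$.
3. Close $b_i$ and open $G_i$. Visit $\gamma_{i-1}$.
4. Close $G_i$ and open $a_i$.
5. Send a unit token to the payload of $S_i$.
6. Open $c_{i+1}$ from its last position.
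7. Open $b_i$ and $G_i$.

Steps 1–4 reload level $i$, step 5 starts it, and step 6 waits for it to finish.

Each sequencer has one dock per command. The dock of a visit is attached to the respective station, and the other docks of $S_i$ are attached to $D_i$. A ratchet has one position per dock of its sequencer. Every other valve has one position for each time the program closes it.

**Terminals and Feeders.** All dispensers of level $i$ have size $k_i$. The terminals of level $i$ are listed below, with one terminal for each token.

| Type | Top at | Tokens |
|---|---|---|
| I | dock $m$ of $S_i$ | the token of command $m$, if any; $1$ to dummy $m-1$ of $c_{i+1}$, if $m>1$; $1$ to the payload of $c_{i+1}$ |
| II | each position of a valve in $V_{i+1}$ | $2$ to the payload of that valve |
| III | $R_i$ | for every $m$: $h_m$ to dummy $m$ of $S_i$, and $1$ to dummy $m$ of $c_{i+1}$ |
| IV | $T_i$, if $i\ge1$ | the refresh of every dummy of $S_i$ and of $V_{i+1}$ |

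For $i=L,\dots,1$, every dispenser of level $i$ gets its own feeder, which belongs to level $i-1$. The sizes fit because $k_{i-1}=k_i+1$. The top of the feeder is at

- $\alpha_{i-1}$ if the child has type III or IV,
- $\beta_{i-1}$ if the child has type I or is itself a feeder,
- $\gamma_{i-1}$ if the child has type II.

We order the classes as follows. The dispensers come first, by increasing level. They are followed by
$$C_{L+1},\ S_L,\ B_L,\ A_L,\ C_L,\ S_{L-1},\ \dots,\ B_1,\ A_1,\ C_1,\ S_0,$$
where the valves $X^{(j)}$ of a gate are listed by decreasing $j$. Every slot that we placed in a block lies in a block of a later class, as Definition 3.1 requires.

**Gains.** For $S_i$, we set $g_1=\dots=g_K=1$ and $g_{K+1}=3$. Here $g_1$ is the token of step 5, and $g_{m+1}$ is the type III token to dummy $m$ of the ratchet. The last gain also includes the two tokens of step 6. The gain $h_m$ is the sum of the type I tokens of dock $m$ and, for a visit, of the steps of all feeders at that station.

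For a valve, $h_m=2$. Its gains $g_m$ consist of the unit tokens aimed at its payload and of the following amounts from each cycle. Each amount is counted in the open interval in which it occurs.

- For $a_i$: the charges of the type III terminals in step 1, and the three tokens of steps 5 and 6.
- For $b_i$: the refresh of $S_i$, and all charges in step 2.
- For a valve in $G_i$: the refresh and the type II charges of the valve it guards, in step 3.

These definitions are not circular. The dispensers of level $i+1$ determine the feeder steps of level $i$. Together they determine the gains of $S_i$ and $V_{i+1}$, and hence the terminals of level $i$. Each level involves only polynomially many additions and subtractions, and multiplications and divisions by $k_{i+1}$ or $k_i-1$. So all numbers have polynomial encoding length.

We rescale the unit so that all steps are integers. Then we apply the perturbation of Section 3.2. The step of a feeder remains exactly the size of its child times the perturbed step of its child.

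**Initial Configuration.** We use three terms for the state of a level.

- Level $i$ is *at rest* if, for all $j\ge i$, the dispensers of level $j$ are empty, and $S_j$ and $V_{j+1}$ are open and await their refresh.
- Level $i$ is *ready* if level $i+1$ is at rest, $S_i$ and $V_{i+1}$ are open and refreshed, the type IV terminals of level $i$ are empty, and its other dispensers are charged.
- Level $i$ is *enabled* if, for $1\le j\le i$, the valve $a_j$ is open and $b_j,G_j$ are closed.

Initially all tours are open, level 1 is at rest, and level 0 is ready. In addition, the payload of $S_0$ has already received $g_1$. We follow the system until $S_0$ leaves its last dock.

**Correctness.** The next three statements assume (N1) and (N2), which we verify afterwards.

**Observation 4.2.** While level $i$ is enabled, the docks of $S_i$ are hidden from $R_i$, and the positions of all valves in $V_{i+1}$ are hidden from $T_{i+1}$.

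*Proof.* The first claim holds because all valves of $B_i$ are closed, or by construction if $i=0$.

For the second, consider a gate $X$ of level $k>i$. The valves $X^{(i)},\dots,X^{(1)}$ are closed, so the positions of $X^{(i+1)}$ lie below the tight edge of $X$. Its head is $T_k$ or $R_k$. The path upwards from the lower end of such a gate either reaches its upper end or leaves through an open valve at some $T_j$ with $i<j\le k$. By induction along $R_{i+1},D_{i+1},T_{i+2},R_{i+2},\dots$, all these nodes lie below $T_{i+1}$. ∎

In particular, a token from the current dock of $S_i$ can reach an edge of a valve in $V_{i+1}$ exactly when that edge is on top. By Lemma 3.4, *close* and *open* therefore finish only after the valve has moved. Moreover, *close* finishes only after the entire gain of the preceding open interval has arrived.

**Lemma 4.3 (Reloading).** Let $1\le i\le L$. Suppose level $i-1$ is enabled, level $i$ is at rest, and $S_{i-1}$ executes the commands of a cycle one at a time. Then steps 1–4 cannot get stuck. They charge every dispenser of level $i$ exactly once and leave level $i$ ready and enabled.

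*Proof.* In the $t$-th cycle of the program, each dispenser of level $i$ has $x_t$ on top, and its feeder has served $s_1,\dots,s_{t-1}$. We check that each visit shows the feeders the top edges of their children and no other edges of these children. Note that $S_i$ is open, so $T_{i+1}$ lies directly below $R_i$.

*Step 1.* The station sees $T_i$ and $R_i$, and hence the tops of types III and IV. The low slots of these terminals lie on dummies of $S_i$ and $V_{i+1}$. They are hidden because $b_i$ and $G_i$ are closed. So these terminals are charged once and cannot move yet.

*Step 2.* Opening $b_i$ brings $D_i$ to $T_i$, and type IV terminals refresh $S_i$. The docks are not below $R_i$, so neither $S_i$ nor a type III terminal can move.

The station sees the docks and stations of $S_i$. Since $a_i$ and $G_i$ are closed, it sees neither $T_{i+1}$ nor the dummies of $V_{i+1}$. Every low slot of a type I terminal or a feeder of level $i$ lies on one of these dummies or below $T_{i+1}$. Thus these dispensers are charged once. They cannot move, because their low slots are not below their tops.

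*Step 3.* Opening $G_i$ brings the positions of $V_{i+1}$ to $T_i$, and the remaining type IV terminals refresh their dummies. These positions are not below $T_{i+1}$, $R_i$ or $D_i$. Hence the valves of $V_{i+1}$ and the terminals of types I and III cannot move.

The station sees the type II tops. The corresponding low slots lie on the payloads at $T_{i+1}$, which are hidden because $a_i$ is closed. So these terminals are charged once, and their low slots are not below their tops.

In each step, the amounts that cross the payloads of $a_i,b_i,G_i$ are exactly their prescribed gains, and they remain deliverable until complete. Whenever a valve closes, the type II terminal of its position can deliver the payload's gain of $2$. By Lemma 3.4, every command therefore finishes. The valves $b_i$ and $G_i$ close in steps 3 and 4 only after the refreshes are complete. No token or charge reaches a deeper level. ∎

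**Lemma 4.4 (Running).** Suppose level $i\ge1$ is ready and stays enabled. Suppose the three tokens of steps 5 and 6 are issued one after another, and no other token or charge from a level below $i$ reaches it. Then, whichever moves are chosen, $S_i$ and the valves of $V_{i+1}$ each perform one round without getting stuck. When the third token is complete, level $i$ is at rest. Level 0 behaves in the same way until $S_0$ leaves its last dock.

*Proof.* We use downward induction on $i$. The token of step 5 sends the payload of $S_i$ to dock 1.

*The commands are executed one at a time.* Suppose the payload is in dock $m$. Then $T_{i+1}$ is hidden from $R_i$, and it is below no other dock. The only dispensers of level $i$ that can move are

- the type I terminals of dock $m$,
- the feeders at its station, if command $m$ is a visit,
- the type III terminal for dummy $m$ of $S_i$, and
- type II terminals at positions that hold a payload.

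The first two kinds supply exactly $h_m$ to the payload of $S_i$, and the third supplies $h_m$ to the dummy. Type II terminals and deeper dispensers have their tops at or below $T_{i+1}$, so they do not cross the payload of $S_i$.

If $m>1$, the ratchet is closed at $m-1$, and its dummy has already received the type III token. The type I token to this dummy and the type II token to the ratchet's payload let it reopen. If $m=1$, it is already open. Only now can its payload receive the type I token, which lets it close at $m$. By Lemma 3.4, $S_i$ can reopen exactly when the ratchet tokens, command $m$, and the token to its own dummy are complete.

The node $R_i$ first sees dummy $m$ of the ratchet when $S_i$ has reopened and the ratchet has closed at $m$. These two moves may occur in either order. The type III token to this dummy then crosses the payload of $S_i$. For $m<K$, no other token does, and $S_i$ proceeds to dock $m+1$.

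*Every command finishes.* This is trivial for $i=L$. Otherwise, consider a cycle that begins with level $i+1$ at rest. By Lemma 4.3, steps 1–4 make that level ready and enabled. It stays enabled during steps 5 and 6. By induction, these steps finish and leave it at rest. Step 7 then only opens valves, since all dispensers of level $i+1$ are empty. Throughout, the valves receive the gains listed above.

*The round ends at rest.* The first token of step 6 from $S_{i-1}$ is aimed at the last dummy of $c_{i+1}$. It can be delivered exactly when $S_i$ has left its last dock and the ratchet has closed at its last position. Together with the remaining tokens of types II and III, it lets the ratchet reopen. Only then can the second token be delivered.

At that point all rounds are complete and all terminals of level $i$ are empty. Each feeder of level $i$ has moved $k_{i+1}=k_i-1$ times, so it is empty too. ∎

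*Proof of Theorem 4.1.* We first choose the perturbations. Let $\Lambda$ be an integer that bounds

- the number of moves in any execution described by Lemma 4.4,
- all numbers $2P_m+1$, and
- the absolute coefficient of $\varepsilon$ in the size of any dispenser move.

None of these depends on the perturbations, and we can take $\Lambda=2^{\mathrm{poly}(L)}$. Number the tours $1,\dots,N$ in class order, and give tour $t$ the perturbation
$$\varepsilon_t=(8\Lambda^2)^{t-N-1}.$$

Say that a move *belongs to* $t$ if it is a move of tour $t$ or of a dispenser whose step involves $\varepsilon_t$. As long as (N2) holds, its size has error at most $\Lambda\varepsilon_t$ in absolute value. All other moves have no error.

A move that belongs to $t$ crosses only payloads of tours later than $t$. For a move of tour $t$, or a token to one of its dummies, this follows from the class order. A feeder move crosses the top edge of its child and then edges above it. If the child has level $i$, its top is at $T_i$, at $R_i$, or in the block of $D_i$, because type II terminals are not perturbed. All tours above these nodes come after $S_i$, whereas tour $t$ does not.

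Hence the payload of tour $t$ has absolute error at most
$$\Lambda^2\sum_{t'<t}\varepsilon_{t'}<\varepsilon_t/4.$$
Only moves of tours cross tight edges. Their main parts are zero, so their total size is less than $2\Lambda^2\varepsilon_N=1/4$. The remaining parts of (N2) follow from $\Lambda\varepsilon_N<1/4$. By induction over the moves, (N1) and (N2) hold throughout.

By Lemma 4.4, no sequence of moves gets stuck before $S_0$ leaves its last dock. The program of $S_{i-1}$ contains $k_i$ rounds of $S_i$. Thus $S_L$ performs $\prod_{i=1}^Lk_i=(L+1)!$ rounds, each of which contains a move.

It remains to bound the size. We have $|V_i|=O(L)$, so each program has $O(L^2)$ commands. There are $O(L^3)$ positions and terminals in total. Each terminal gives rise to at most $L$ feeders, and each dispenser needs $O(L)$ nodes. The system therefore has $O(L^5)$ nodes, and Lemma 3.2 completes the proof. ∎

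### 4.2 Networks with Sufficient Residuals

The construction relies on swaps that are blocked by almost saturated edges. We now consider edge-ranking networks in which this does not happen, using the terminology of [5].

The *active* edge of a bank is its highest-ranked edge that is not fully paid. The active edges form a forest of in-trees. Consider active edges $e,f$ of equal liability with $\delta=p_e-p_f>0$. Suppose a nonempty active path that avoids $e$ leads from the creditor of $f$ to the creditor of $e$. The network has *sufficient residuals* if, for all such pairs, $l_{e'}-p_{e'}>\delta$ for every edge $e'$ on the path.

In that case these pairs are exactly the *active extension swaps* [5, Cor. 4.10]. Such a swap is semi-positive. It adds $\delta$ to the payments on the path, and it changes neither the other payments nor the set of active edges. A *phase* is a sequence of such swaps.

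**Theorem 4.5.** Suppose all networks encountered have sufficient residuals. Then one can compute in polynomial time at most $2n^3$ active extension swaps after which no such swap remains.

*Proof.* Consider the root $r$ of an active tree, with $d$ slots for incoming active edges. Call the other edges of the tree *inner*. A slot is *stable* if its edge cannot be swapped with a lighter inner edge. If it is swapped with $f$, the slot of $r$ above $f$ is the *receiver*. We first make all slots stable.

A swap at $r$ replaces an inner edge by a heavier one and raises some other payments. This has two consequences. For each liability, the minimum payment $\mu$ of an inner edge never decreases. Also, every stable slot other than the receiver stays stable.

*Repairs.* To *repair* an unstable slot with edge $e$, swap $e$ with the lightest available edge $f$. If $p_f>\mu$, an edge $g$ of payment $\mu$ lay below $e$. It now lies below the receiver, and we swap $f$ with $g$. In both cases, the slot ends with payment $\mu$ and is stable. A single receiver gains what the slot has lost.

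*Walks.* A *walk* begins by repairing an unstable slot. It then repairs the receiver, and continues in this way as long as the receiver was stable and has become unstable. A completed walk reduces the number of unstable slots, so there are at most $d$ walks. Start a new *segment* whenever a slot is repaired for the first time in the current walk. A walk has at most $d$ segments.

We claim that an edge removed from $r$ by a repair is never installed by a later repair in the same segment. Let repair $u$ install payment $y_u$ and pass $\delta_u>0$ to its receiver. For each liability, the values $y_u$ are non-decreasing, since they are values of $\mu$. If $u$ is not the first repair of its segment, let $z_u\le y_u$ be the payment installed by the previous repair of the same slot. Just before repair $u$, this slot has payment $z_u+\delta_{u-1}$. Hence
$$\delta_u=\delta_{u-1}-(y_u-z_u).$$

Suppose repair $t$ removes an edge that repair $t'>t$ of the same segment installs. Payments never decrease, so $y_{t'}\ge y_t+\delta_t$. On the other hand, $z_u$ is at most the most recent $y$-value of its liability. Telescoping gives
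$$y_{t'}-y_t\le\sum_{t<u\le t'}(y_u-z_u)=\delta_t-\delta_{t'}<\delta_t,$$
a contradiction. So a segment has at most $n$ repairs, and $2d^2n$ swaps make all slots of $r$ stable.

*Recursion.* As in [5], we continue with the subtrees of the children of $r$. A swap inside such a subtree preserves its edge set and the payment leaving it, and only raises payments. So the slots of all ancestors stay stable. Every node is processed once, and its active in-degree $d_v$ never changes. The total number of swaps is at most $2n\sum_vd_v^2\le2n^3$. ∎

In [5, Thm. 4.13], constant in-degree is used only to bound the length of a phase. Theorem 4.5 removes that assumption, given the bound on the number of other swaps in [5, Obs. 4.4 and Lemma 4.5]. We state our theorem for one phase so that it does not depend on that bound, whose proof does not discuss a bank that regains an inactive edge as the profiting creditor.

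## 5 Conclusion

SemiSwap has no polynomial-time algorithm, because all of its solutions can be exponentially long. This happens already in trees of in-degree two, where the allocation rule plays no role. For active extension swaps, the obstacle is small residual liability rather than large degree.

We have not tried to optimize the exponent $1/5$. Our bound also leaves open the complexity of computing a reachable local optimum when the sequence leading to it need not be output.

## References

1. D. Avis, O. Friedmann. An exponential lower bound for Cunningham's rule. arXiv:1305.3944.
2. N. Bertschinger, M. Hoefer, D. Schmand. Strategic payments in financial networks. ITCS 2020.
3. L. Besting, M. Hoefer, L. Huth. Computing Tarski fixed points in financial networks. STACS 2026.
4. L. Eisenberg, T. Noe. Systemic risk in financial systems. *Management Science* 47(2), 2001.
5. H. Froese, M. Hoefer, L. Wilhelmi. Dynamic debt swapping in financial networks. SAND 2025. Statement numbers refer to the full version, arXiv:2302.11250.
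6. M. Hoefer, C. Ventre, L. Wilhelmi. Algorithms for claims trading. arXiv:2402.13627.
7. D. Johnson, C. Papadimitriou, M. Yannakakis. How easy is local search? *J. Comput. Syst. Sci.* 37(1), 1988.
8. P. A. Papp, R. Wattenhofer. Debt swapping for risk mitigation in financial networks. EC 2021.
9. A. Schäffer, M. Yannakakis. Simple local search problems that are hard to solve. *SIAM J. Comput.* 20(1), 1991.

## Appendix A. Missing Proof in Section 3

*Proof of Lemma 3.2.* We modify the system in two ways that preserve its moves, and then assign liabilities.

*Degrees.* Replace each node of in-degree greater than two by a path of fixed, non-tight edges, with one original incoming edge per path node. Put the fixed incoming edges lowest. Above them, put the slots by decreasing class, so that the earliest class is highest.

A path that starts at a slot of class $c$ enters any higher node through a fixed edge or an edge of a later class. It therefore joins the new path below a slot of class $c$, if there is one. Since no node had two slots of one class, the descendant relation among the slots of each class is unchanged.

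*Signs.* Process the classes in order, and the component of the root last. Add weight to the nodes in the blocks of the current class so that all their weights become positive and all edges of the class are shifted by one common constant. We can also give the tight edges pairwise distinct initial values while doing so.

Each slot always holds an edge of the same class. Hence the shift of every edge is the same in all configurations, and the moves are unchanged.

*Liabilities.* Use the weights as external assets. Give a tight edge its initial value plus $1/2$ as liability. Give each class and each remaining fixed edge its own liability, exceeding the total weight by more than one. Finally, scale all numbers to integers. Only edges of one class have equal liabilities. As long as no value exceeds its liability, payments equal values.

*Swaps.* Two edges $e,f$ of one class have disjoint subtrees and four distinct endpoints. Swapping them thus yields an in-tree and preserves $p_e$ and $p_f$. Let their creditors be $v$ and $w$.

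If neither creditor is below the other, their assets change by opposite amounts, and the swap is not semi-positive. Otherwise, let $w$ be below $v$. The assets of $w$ change by $\delta=p_e-p_f$, and if $\delta=0$ no assets change. So the swap can be semi-positive only if $\delta>0$. Then $v$ loses $\delta$ in its own slot and recovers at most $\delta$ along the path from $w$. It recovers all of it exactly if every edge on that path has residual liability at least $\delta$. This is condition 3 of Definition 3.1, and after such a swap payments again equal values. ∎
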